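\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{defn}[lem]{Definition}

\def\br{\mathbb{R}}
\def\bc{\mathbb{C}}
\def\bs{\mathbb{S}}
\def\eps{\varepsilon}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\I{\mathcal{I}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\R{\mathcal{R}}
\def\X{\mathcal{X}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\m{\mathfrak{m}}
\def\rem{\medskip\noindent{\sl Remark.\quad}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\title{Generic bifurcation from a degenerate manifold:\\
arbitrary dimension, corank and number of parameters}
\author{Claude}
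\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a system with a normally degenerate manifold $S$ of equilibria is
perturbed by $q$ parameters, the equilibria that survive are organised by a
bifurcation set in parameter space. Chillingworth and Sbano classified this
set for generic perturbations when $q=2$, $\dim S=1$ and the degeneracy is
uniform of corank $1$.

Here we allow any dimension, any corank, any number of parameters and any
analytic degeneracy, uniform or not. For an open dense set of smooth
first-order perturbation terms, the bifurcation diagram is a cone over a
topologically stable map and does not depend on terms of higher order in the
parameters. It is determined by the $(q-1)$-jet of the first-order term along
$S$, however degenerate the unperturbed system may be. The order $q-1$ is
optimal, and the theorem fails for general smooth degeneracy of finite order.
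For $q=2$ and generic degeneracy of any given order we also list the
bifurcation arcs, with their asymptotics, in every dimension and corank.
\end{abstract}

\section{The general problem}
\subsection{Introduction}
Consider a smooth ($C^\infty$) section $F_0$ of a vector bundle $E$ of rank
$n$ over an $n$-manifold $M$. Suppose that $F_0$ vanishes on a compact
submanifold $S$ of dimension $d\ge0$ and codimension $k\ge1$, and nowhere else
in a compact tubular neighbourhood $U$ of $S$. A \emph{deformation} of $F_0$
is a smooth family of sections
\begin{equation}\label{e:orig}
F_\eps=F_0+\eps\F+O(|\eps|^2),\qquad \eps\in\br^q,\qquad
\eps\F=\sum_{i=1}^q\eps_i\F_i .
\end{equation}
Its \emph{first-order term} $\F$ lies in the Fr\'echet space
$\X=C^\infty(U,E)^q$. The leading example is a vector field with a manifold of
equilibria. Problems in infinite dimensions take the same form after the
Lyapunov--Schmidt reduction of \cite[Section 2]{CS}, and $k$ is then the
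corank of the normal degeneracy. No bundle is assumed to be trivial.

The \emph{bifurcation diagram} of $F$ is the projection
\[
\mu:Z_F=\{(\eps,u):\eps\ne0,\ u\in U,\ F_\eps(u)=0\}\to\br^q\setminus0 .
\]
A zero $u$ is \emph{degenerate} if $DF_\eps(u)$ is singular, and the
\emph{bifurcation set} $B_F$ is the image of the degenerate zeros. Write
$\eps=\rho s$ with $\rho>0$ and $s\in\bs^{q-1}$. The \emph{link} at radius
$\rho$ is
\[
\mu_\rho:Z_\rho=\{(s,u):F_{\rho s}(u)=0\}\to\bs^{q-1}.
\]
Two diagrams $\mu,\mu'$ are \emph{equivalent} if $\mu'\circ\Psi=\psi\circ\mu$
over some punctured ball, where $\psi$ is a homeomorphism preserving $|\eps|$
and $\Psi$ is a homeomorphism matching the degenerate zeros. Thus $\psi$
preserves both the bifurcation set and the number of solutions. The
equivalence is \emph{smooth} if $\psi,\Psi$ are diffeomorphisms. Nothing is
required at $\eps=0$.

Our main result, Theorem~\ref{t:main}, says that for all $d,k,q$ the generic
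diagram is equivalent to the cone over a stable link, and that its class is
determined by the $(q-1)$-jet of $\F$ along $S$. The section $F_0$ is fixed in
advance, and only $\F$ is required to be generic.

\subsubsection{Tame degeneracy.}
The theorem needs one hypothesis on $F_0$.
\begin{defn}\label{d:tame}
The section $F_0$ is \emph{tame} if near each point of $S$ there are smooth
coordinates $(x,y)\in\br^d\times\br^k$ with $S=\{y=0\}$, and a smooth frame of
$E$, in which $F_0$ is real analytic.
\end{defn}
All analytic problems are tame, even if the order or corank of the degeneracy
varies along $S$. The smooth uniformly degenerate problems of
\cite[Section 3]{CS} are also tame. There $F_0(x,y)=h(y)$, where $h$ has a
versal deformation for contact equivalence, so $h$ is finitely determined and
contact equivalent to a polynomial. The deformation~(\ref{e:orig}) need only
be smooth.

\subsubsection{Earlier work.}
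Generic multiparameter bifurcation from a normally nondegenerate manifold is
the subject of \cite{C}. Normal degeneracy was taken up by Hale and T\'aboas
\cite{HT}. The closest work to ours is that of Chillingworth and Sbano
\cite{CS}, whose main results (Theorems 4.3 and 4.6 of the arXiv version)
treat uniform degeneracy with $d=k=1$ and $q=2$. They find that $B_F$ is
generically a finite union of $C^1$ arcs, and sort the arcs into types. They
also discuss other values of $q$ for quadratic degeneracy with $d=k=1$, and
locate branch points when $q=k=1$. Their method pulls back the discriminant of
a versal deformation of $h$, and they note that in practice it is confined to
low dimensions.

Cones over stable maps appear in Fukuda's theorem on generic map germs
\cite{Fu}; see also \cite{Ni}. That theorem is the model for ours, but does
not apply here, since $F_0$ may not be perturbed and the whole of $S$ lies
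over $\eps=0$. We deal with colliding zeros by Kergin interpolation, a device
used in the study of random fields by Ancona and Letendre \cite{AL} and by
Gass and Stecconi \cite{GS}.

\subsection{Outline of the argument}
In Section~\ref{s:reg} we give a criterion for stability of a link which
involves only first derivatives in the parameters. In Section~\ref{s:limit} we
show that, for generic $\F$, failures of this criterion do not accumulate at
$\eps=0$. No discriminant has to be computed. The main theorem follows in
Section~\ref{s:main}. Section~\ref{s:two} contains the explicit classification
for $q=2$, which extends that of \cite{CS} to all $d$ and $k$ and corrects one
of its exponents. The examples in Section~\ref{s:ex} show that the results are
sharp. An algebraic estimate, responsible for the optimal order $q-1$, is
proved in the Appendix.

\section{Regular families}\label{s:reg}
Throughout, $p=q-1$.

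\subsection{Stable maps}
Let $J^r(n,n)$ be the space of $r$-jets of germs $f:\br^n,0\to\br^n,0$. Write
$\m$ for the maximal ideal in the ring $\mathcal E$ of function germs, and
$(f)$ for the ideal generated by the components of $f$. The contact group $\K$
acts by coordinate changes and by multiplication by invertible matrices of
functions. Two jets lie in the same orbit exactly when their truncated
algebras $\mathcal E/((f)+\m^{r+1})$ are isomorphic \cite[IV]{Ma}.

An \emph{invariant partition} is a finite partition into $\K$-invariant
semialgebraic submanifolds, called strata. Any finite partition into invariant
semialgebraic sets can be refined to one, by repeatedly splitting off the
smooth points of top dimension.

Given an invariant partition of $J^r(p,p)$, a map $g:X\to Y$ of $p$-manifolds
is \emph{multitransverse} if two conditions hold. First, $j^rg$ is transverse
to the strata, whose preimages therefore partition $X$ into submanifolds.
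Second, if distinct points $z_1,\dots,z_l$ of one fibre lie in the
submanifolds $X_1,\dots,X_l$, then $X_1\times\dots\times X_l\to Y^l$ is
transverse to the diagonal at $(z_1,\dots,z_l)$. We use Thom--Mather theory in
the following form; see \cite[Chapter IV]{GWPL}, and \cite[II, V, VI]{Ma} for
the last sentence.

\begin{theo}\label{t:TM}
For each $p$ and all large $r$ there is an invariant partition $\A$ of
$J^r(p,p)$ with the following properties. A multitransverse map between closed
$p$-manifolds has finite-dimensional local algebras and is topologically
stable. A smooth family of such maps, parametrised by an interval, is
trivialised by homeomorphisms of source and target which preserve the singular
sets. If $p\le8$, then $\A$ can be chosen so that these maps are
$C^\infty$-stable and the trivialisations are smooth.
\end{theo}
We fix such a partition, with $r\ge q$.

\subsection{A criterion in terms of zeros}\label{ss:crit}
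We first transfer $\A$ to $J^r(n,n)$, by a standard kind of argument (compare
\cite{Mo}). Let $I$ be the set of pairs $(j^r\iota,j^r\Phi)$, where
$\iota:\br^p,0\to\br^p\times\br^n,0$ is an immersion,
$\Phi:\br^p\times\br^n,0\to\br^n,0$ is a submersion, and
$j^r(\Phi\circ\iota)=0$. The group of $r$-jets of diffeomorphisms of
$\br^{p+n},0$ acts transitively on $I$, on the immersion jets and on the
submersion jets. Hence $I$ is a semialgebraic manifold, and the maps
\[
a=j^r(\mathrm{pr}_1\circ\iota):I\to J^r(p,p),\qquad
b=j^r\Phi(0,\cdot):I\to J^r(n,n)
\]
are submersions. The image of $b$ consists of the jets of corank at most $p$.

At a point of $I$, the truncated algebras of $a$ and $b$ are both isomorphic
to that of $(\mathrm{pr}_1,\Phi)$. So for $A\in\A$ the set $A'=b(a^{-1}A)$ is
invariant and satisfies
\begin{equation}\label{e:transfer}
b^{-1}(A')=a^{-1}(A).
\end{equation}
The sets $A'$ are therefore semialgebraic submanifolds which partition the
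image of $b$.

For $e\ge1$ put
\[
L_e=\{f\in J^e(n,n):\ \dim\ker Df(0)\ge2,\quad
\m^e\not\subset(f)+\m^{e+1}\}.
\]
Choose an invariant partition $\cS$ of $J^r(n,n)$ such that
\begin{itemize}
\item each $A'$, and the preimage of each $L_e$ with $e<q$, is a union of
strata;
\item each of the finitely many orbits of corank at most $1$ is a stratum.
\end{itemize}
Let $J=(\mathcal E/\m^{r+1})^n$, so that $J^r(n,n)=\m J$. If $f(0)=0$ and
$j^rf$ lies in the stratum $C\in\cS$, define the vector space
\[
N(f)=J\big/\bigl(T_{j^rf}C+\spn\{j^r\partial_1f,\dots,j^r\partial_nf\}\bigr).
\]
Evaluation at $0$ maps $N(f)$ onto $\coker Df(0)$, and $N(f)=0$ if $Df(0)$ is
invertible.

\begin{defn}\label{d:reg}
Let $\Phi_s$, $s\in\bs^p$, be a smooth family of sections of $E$. A
\emph{configuration} consists of a point $s$ and distinct zeros
$u_1,\dots,u_l$ of $\Phi_s$, with $1\le l\le q$. Let $f_i$ be the germ of
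$\Phi_s$ at $u_i$ in local coordinates. The configuration is \emph{regular} if
the linear map
\[
\sigma:T_s\bs^p\to\bigoplus_iN(f_i),\qquad
\tau\mapsto\bigl(j^r(\partial_\tau\Phi_s)(u_i)\bigr)_i
\]
is surjective.
\end{defn}
Equivalently, the map
\begin{equation}\label{e:multi}
(s,u_1,\dots,u_l)\mapsto\bigl(j^r\Phi_s(u_i)\bigr)_i\in J^l
\end{equation}
is transverse there to the product of the strata. So regularity does not
depend on coordinates or frames. It depends only on the $(r+1)$-jets at the
$u_i$ of $\Phi_s$ and of its first derivatives in $s$.

\begin{prop}\label{p:reg}
Suppose that no $\Phi_s$ vanishes anywhere on $\partial U$ and that all
configurations in $U$ are regular. Then $\Phi$ is transverse to the zero
section, its zero set $Z\subset\bs^p\times U$ is a closed $p$-manifold, and
the projection $g:Z\to\bs^p$ is multitransverse to $\A$.
\end{prop}
\begin{proof}
The first two assertions hold because $N(f)$ maps onto $\coker Df(0)$. A
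degenerate zero has $N\ne0$, so no $\Phi_s$ has $q$ degenerate zeros. A
nondegenerate zero has $N=0$. Hence $\sigma$ is surjective for any number $l$
of distinct zeros, and (\ref{e:multi}) is transverse to every product
$A_1'\times\dots\times A_l'$.

Parametrise $Z$ locally by an immersion $\iota$. The jets of $\iota$ at $z$
and of $\Phi$ at $\iota(z)$, translated to the origin, define a local map
$c:Z\to I$ with $a\circ c=j^rg$. Transversality for $l=1$ says that $b\circ c$
is transverse to $A'$. By (\ref{e:transfer}), $j^rg$ is then transverse to
$A$, with the same preimage $X$. Given this, transversality of (\ref{e:multi})
to $\prod A_i'$ says exactly that $\prod X_i\to(\bs^p)^l$ is transverse to the
diagonal.
\end{proof}

\subsection{Perturbations of low order}
The integer $r$ may be much larger than $q$. Nevertheless, jets of order less
than $q$ detect enough of $N(f)$ for our purposes. The reason is the following
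estimate, proved in the Appendix.

\begin{lem}\label{l:loewy}
The set $L_e$ has codimension at least $e+2$ in $J^e(n,n)$.
\end{lem}

Let $N^j(f)$ be the quotient of $N(f)$ by the image of $\m^jJ$. It is a
quotient of the space of $(j-1)$-jets.

\begin{prop}\label{p:low}
For $0\le j\le q$ we have $\dim N^j(f)\ge\min\{j,\dim N(f)\}$.
\end{prop}
\begin{proof}
Suppose that $f$ has corank at most $1$. Then its stratum $C$ is an orbit, and
$N(f)$ is the quotient of $J$ by the submodule generated by $(f)J$ and the
$\partial_if$. By Nakayama's lemma the submodules $\m^jN(f)$ decrease strictly
until they vanish, which gives the result.

Suppose that the corank is at least $2$. Since $N^1(f)=\coker Df(0)$, we may
take $j=e+1$ with $1\le e<q$. If $j^ef\notin L_e$, then $\m^e\subset(f)$ by
Nakayama's lemma. By invariance the tangent space to $C$ contains $(f)J$, so
$N^j(f)=N(f)$. If $j^ef\in L_e$, then all of $C$ projects into $L_e$. By
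Lemma~\ref{l:loewy}, the image of its tangent space in $J/\m^{e+1}J$ has
codimension at least $n+e+2$. Dividing by the $n$ vectors $\partial_if$ leaves
$\dim N^j(f)\ge e+2$.
\end{proof}

\section{The limit $\eps\to0$}\label{s:limit}
In this section and the next, $F_0$ is tame.

\subsection{Patches and interpolation}
A \emph{patch} is a finite disjoint union $V\subset\operatorname{int}U$ of
closed coordinate balls centred on $S$, each inside a chart with a frame as in
Definition~\ref{d:tame}. Any $q$ points of $S$ lie in the interior of a patch.
Since $S^q$ is compact, we can fix finitely many patches such that any $q$
points sufficiently close to $S$ lie together in one of them.

For a patch $V$ put $\X_V=C^\infty(V,\br^n)^q$. Call $\G\in\X_V$
\emph{$\rho$-irregular} if the family $s\mapsto F_0+\rho s\G$ has a
configuration in $V$ which is not regular. A \emph{polynomial} on $V$ is a map
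which is polynomial on each ball. Polynomials are dense in $\X_V$.

Given nodes $a_0,\dots,a_\nu$ in a ball, with repetitions allowed, the
\emph{Kergin interpolant} \cite{Ke,MM} of a smooth map $g$ is
\begin{equation}\label{e:kergin}
(\Pi g)(u)=\sum_{j=0}^\nu\int_{\Delta_j}
D^jg\Bigl(\sum_{i=0}^j\lambda_ia_i\Bigr)(u-a_0,\dots,u-a_{j-1})\,d\lambda ,
\end{equation}
where $\Delta_j$ is the standard simplex, with total mass $1/j!$. The operator
$\Pi$ is a projection onto the polynomials of degree at most $\nu$. It
preserves the $(j-1)$-jet at a node repeated $j$ times. By (\ref{e:kergin}),
$\Pi g$ is jointly continuous in the nodes and in $g\in C^\nu$. On a patch we
interpolate ball by ball, taking $\Pi=0$ on a ball without nodes.

We also use globally subanalytic sets and maps, called \emph{definable} for
short, and the following standard facts \cite{DM}. Definability is preserved
by Boolean operations, projections and closure. Definable sets admit $C^1$
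cell decompositions, so one with empty interior is nowhere dense. A definable
family of nonempty sets has a definable selection. A definable map on an open
set is $C^1$ off a closed null set. In a definable family of functions of one
variable, the number of intervals of monotonicity is bounded. A bounded
definable curve has a convergent Puiseux expansion at each end.

\subsection{Polynomial perturbations}
Fix a patch $V$ and an integer $D\ge q(r+2)$. Let $\cP\subset\X_V$ be the
space of polynomials of degree at most $D$. Write $\cP=\cP'\oplus\cP''$, where
$\cP''$ is spanned by the monomials of degree at least $q$ in $y$ and $\cP'$
by the others, and let $\pi:\cP\to\cP'$ be the projection. Put
\[
\Sigma=\{(\rho,P)\in(0,1)\times\cP:P\text{ is $\rho$-irregular}\},\qquad
\Sigma_0=\{P:(0,P)\in\overline\Sigma\}.
\]
These sets are definable, because $F_0$ is analytic near $V$ and the strata
are semialgebraic.

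\begin{prop}\label{p:poly}
The set $\pi(\Sigma_0)$ is nowhere dense in $\cP'$.
\end{prop}
\begin{proof}
Suppose not, so that it has interior points.

\smallskip
\emph{Step 1: a family of irregular polynomials.} For $R\in\mathbb N$ put
\[
\Sigma^R=\{(\pi P,\rho):(\rho,P)\in\Sigma,\ |P|<R\},\qquad
Y_R=\{w:(w,0)\in\overline{\Sigma^R}\}.
\]
The closed sets $Y_R$ cover $\pi(\Sigma_0)$, so by Baire's theorem one of them
has interior points. Take a cell decomposition of $\cP'\times\br$ compatible
with $\Sigma^R$ and $Y_R\times0$. Over an open cell in $Y_R$, the band
immediately above $\rho=0$ meets $\Sigma^R$ and hence lies in it. So
$\Sigma^R\supset\Omega\times(0,\delta)$ for some open box $\Omega$ and
$\delta>0$.

For $(w,\rho)\in\Omega\times(0,\delta)$, select definably a $\rho$-irregular
polynomial
\[
P=w+H(w,\rho),\qquad H\in\cP'',\quad|P|<R,
\]
together with an irregular configuration $(s;u_1,\dots,u_l)$. Along any line
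in $\Omega$ parallel to an axis, each coefficient of $H$ is bounded and has a
bounded number of intervals of monotonicity, uniformly in $\rho$. Hence
$\int_\Omega\|D_wH\|\,dw$ is bounded independently of $\rho$.

There is thus a constant $C_0$ with the following property. For every $\rho$
some point $w\in\Omega$ satisfies $\|D_wH\|\le C_0$, and near that point the
maps $H,s,u_i$ are $C^1$ in $w$, while $l$ and the strata of the germs $f_i$
are constant. We work at this point, with $\rho$ small and fixed. For
$\dot w\in\cP'$ let $\dot P=\dot w+D_wH\,\dot w$, and define
\[
\omega:\cP'\to\bigoplus_iN(f_i),\qquad
\dot w\mapsto\bigl(j^r(\rho s\dot P)(u_i)\bigr)_i .
\]

\emph{Step 2: the rank of $\omega$.} Put
$\kappa=\min\{q,\sum_i\dim N(f_i)\}$, and choose integers
$0\le j_i\le\dim N(f_i)$ with sum $\kappa$. Let $\Pi$ be interpolation with
$u_i$ repeated $j_i$ times. It involves derivatives of order at most $q-1$,
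and its image lies in $\cP'$.

Since $F_0(u_i)=O(\rho)$, the number $\eta=\max_i|y(u_i)|$ tends to $0$ with
$\rho$. For elements of $\cP''$ of unit norm, derivatives of order at most
$q-1$ are $O(\eta)$ on the convex hull of the nodes in each ball. Therefore
$\|\Pi|_{\cP''}\|=O(\eta)$. For small $\rho$ it follows that
\[
\dot w\mapsto\Pi\dot P=\dot w+\Pi D_wH\,\dot w
\]
is an automorphism of the image of $\Pi$. So the $(j_i-1)$-jets of $\dot P$ at
the $u_i$ can be prescribed arbitrarily, and the same holds for
$\rho s\dot P$. Thus $\omega$ induces a surjection onto
$\bigoplus_iN^{j_i}(f_i)$, and Proposition~\ref{p:low} gives
$\rank\omega\ge\kappa$.

\smallskip
\emph{Step 3: the contradiction.} As $w$ varies, the jet
$j^r(F_0+\rho sP)(u_i)$ remains in one stratum. Differentiate it with respect
to $w$ and pass to $N(f_i)$. The term due to the motion of $u_i$ disappears,
leaving
\[
\omega(\dot w)+\sigma(\dot s)=0 .
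\]
Hence $\kappa\le\rank\omega\le\rank\sigma\le q-1$. This forces
$\kappa=\sum_i\dim N(f_i)$, so $\sigma$ is surjective. But the configuration
was chosen to be irregular.
\end{proof}

\subsection{Smooth perturbations}
Let $\B_V\subset\X_V$ be the set of limits of sequences $\G^j$ in which $\G^j$
is $\rho_j$-irregular and $\rho_j\to0$. Let $\I_V\subset\X_V$ be the subspace
of maps whose $(q-1)$-jet vanishes at every point of $S\cap V$.

\begin{prop}\label{p:smooth}
The set $\overline{\B_V+\I_V}$ is nowhere dense in $\X_V$.
\end{prop}
\begin{proof}
For a tuple $\mathbf u$ of at most $q$ points of $V$, let $\Pi_{\mathbf u}$ be
interpolation with each point repeated $r+2$ times. Its image lies in $\cP$.

Let $\G=\lim\G^j\in\B_V$, and let $\mathbf u_j$ be the zeros in an irregular
configuration for $\G^j$. Along a subsequence, $\mathbf u_j$ converges to a
tuple $\mathbf x$ of points of $S\cap V$, not necessarily distinct. For any
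$P\in\cP$, the polynomial $P+\Pi_{\mathbf u_j}(\G^j-P)$ has the same
$(r+1)$-jets as $\G^j$ at $\mathbf u_j$, so it is $\rho_j$-irregular. In the
limit,
\begin{equation}\label{e:inS}
P+\Pi_{\mathbf x}(\G-P)\in\Sigma_0 .
\end{equation}
Moreover $\Pi_{\mathbf x}\I_V\subset\cP''$. Indeed, the derivatives in
(\ref{e:kergin}) are now evaluated on $\{y=0\}$, where for an element of
$\I_V$ only those with at least $q$ differentiations in $y$ survive. Each such
differentiation contributes a factor linear in $y$.

Now let $P\in\cP\cap\overline{\B_V+\I_V}$. We can choose $\G\in\B_V$ with
$\G-P=\R+\cH$, where $\cH\in\I_V$ and $\R$ is arbitrarily small. By
(\ref{e:inS}), $\pi P+\pi\Pi_{\mathbf x}\R\in\pi(\Sigma_0)$. The operators
$\Pi_{\mathbf x}$ are uniformly bounded on $C^D$, so
$\pi P\in\overline{\pi(\Sigma_0)}$.

By Proposition~\ref{p:poly}, the complement of $\overline{\B_V+\I_V}$
therefore contains a dense subset of $\cP$. This is true for every large $D$,
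so the complement is dense in $\X_V$.
\end{proof}

\section{Generic bifurcation geometry}\label{s:main}
\subsection{The general case}
We can now state the global result. Define
\[
\cO=\{\F\in\X:\ \F|_V\notin\overline{\B_V+\I_V}
\text{ for each of the chosen patches }V\}.
\]

\begin{theo}\label{t:main}
Let $F_0$ be tame, and let $d\ge0$, $k\ge1$, $q\ge1$ be arbitrary. The set
$\cO$ is open and dense in $\X$, and every deformation $F$ with first-order
term $\F\in\cO$ has the following properties.
\begin{enumerate}
\item[(i)] There is $\rho_0>0$ such that, for $0<\rho\le\rho_0$, the link
$\mu_\rho$ is a topologically stable map from a closed $(q-1)$-manifold to
$\bs^{q-1}$. The bifurcation diagram is equivalent to the cone
\[
(0,\rho_0]\times Z_{\rho_0}\to\br^q\setminus0,\qquad
(\rho,z)\mapsto\rho\,\mu_{\rho_0}(z),
\]
with $B_F$ corresponding to the cone over the critical values of
$\mu_{\rho_0}$. The number of zeros of $F_\eps$ in $U$ is bounded for
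$0<|\eps|\le\rho_0$.
\item[(ii)] The equivalence class of the diagram depends only on the component
of $\cO$ containing $\F$. In particular it is unaffected by small changes in
$\F$ and by arbitrary changes in the terms $O(|\eps|^2)$.
\item[(iii)] Any $\F'\in\X$ with the same $(q-1)$-jet as $\F$ at each point of
$S$ lies in the same component of $\cO$, and so gives an equivalent diagram.
\item[(iv)] If $q\le9$, the links are $C^\infty$-stable and all these
equivalences are smooth.
\end{enumerate}
\end{theo}
\begin{proof}
Restriction $\X\to\X_V$ is a continuous linear surjection of Fr\'echet spaces,
and hence open. So $\cO$ is open and dense by Proposition~\ref{p:smooth}. The
set $\overline{\B_V+\I_V}$ is invariant under translation by $\I_V$. Thus in
(iii) the whole segment from $\F$ to $\F'$ lies in $\cO$.

Let $F^\lambda$, $0\le\lambda\le1$, be a smooth path of deformations with
first-order terms $\F^\lambda\in\cO$. We claim that there is $\rho_0>0$ such
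that all configurations of $s\mapsto F^\lambda_{\rho s}$ are regular, for all
$\lambda$ and $0<\rho\le\rho_0$. Otherwise there are irregular configurations
at $\lambda_j\to\lambda$ and $\eps_j\to0$. Their zeros approach $S$, so we may
suppose that they all lie in one of the chosen patches $V$. Define $\G^j\in\X$
by
\begin{equation}\label{e:osc}
\eps_j\G^j=F^{\lambda_j}_{\eps_j}-F_0,\qquad
\tau\G^j=\partial_\tau F^{\lambda_j}_\eps\big|_{\eps=\eps_j}
\quad\text{for }\tau\perp\eps_j .
\end{equation}
Then $\G^j\to\F^\lambda$. On the sphere $|\eps|=|\eps_j|$, the families
$F_0+\eps\G^j$ and $F^{\lambda_j}_\eps$ agree to first order at $\eps_j$. So
$\G^j|_V$ is $|\eps_j|$-irregular, and $\F^\lambda|_V\in\B_V$. This
contradiction proves the claim.

After decreasing $\rho_0$ there are no zeros on $\partial U$. By
Proposition~\ref{p:reg} all the links are multitransverse, and their sources
are the fibres of a proper submersion onto $[0,1]\times(0,\rho_0]$. By
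Ehresmann's theorem the links form a smooth family of maps on one closed
manifold.

Apply Theorem~\ref{t:TM} with $\lambda$ fixed and $\rho$ varying. This gives
the cone structure in (i). The fibres of $\mu_{\rho_0}$ have bounded size,
since its source is compact and its local algebras are finite-dimensional.
Applying Theorem~\ref{t:TM} with $\rho=\rho_0$ and $\lambda$ varying shows
that the cones for $F^0$ and $F^1$ are equivalent. This proves (ii), because
two points in a component of $\cO$ are joined by a polygonal path, and
deformations can be interpolated linearly. Part (iv) follows from the last
sentence of Theorem~\ref{t:TM}.
\end{proof}

\subsection{Two parameters}
When $q=2$ the conclusion of \cite{CS} that $B_F$ consists of $C^1$ arcs holds
for every tame $F_0$. Write $s=(\cos\theta,\sin\theta)$. A \emph{fold} is a
zero at which the link has a nondegenerate critical point, so that two
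solutions appear or disappear as $\theta$ passes the critical value.

\begin{theo}\label{t:arcs}
Let $F_0$ be tame, $q=2$ and $\F\in\cO$. Near the origin $B_F$ is a finite
union of disjoint arcs $\theta=\theta(\rho)$. Over each point of an arc there
is exactly one degenerate zero, and it is a fold. Each arc extends to the
origin as a $C^1$ arc, and $\theta(\rho)=\theta(0)+O(\rho^\gamma)$ with
$\gamma>0$ depending only on $F_0$.
\end{theo}
\begin{proof}
A $C^\infty$-stable map of closed curves has nondegenerate critical points
with distinct values. These points depend smoothly on $\rho\in(0,\rho_0]$,
which gives the arcs. It remains to show that
$\theta'(\rho)=O(\rho^{\gamma-1})$, for then $\theta$ converges at the stated
rate and $\rho\theta'\to0$.

Let $u$ be the fold over a point of an arc. Work in a patch $V$ containing
$u$, and let $\xi$ be a unit covector with $\xi DF_\eps(u)=0$. Differentiating
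$F=0$ along the arc gives
\begin{equation}\label{e:slope}
\xi\,\partial_\rho F+\theta'\,\xi\,\partial_\theta F=0 .
\end{equation}

First, $|\xi\,\partial_\theta F|/\rho$ is bounded away from $0$ as $\rho\to0$.
Otherwise take a sequence along which it tends to $0$, define $\G^j$ by
(\ref{e:osc}), and put $\tau_j=ds/d\theta$. Then
$\xi_j\,\tau_j\G^j(u_j)\to0$. Make this number zero by adding to $\tau_j\G^j$
a constant vector tending to $0$, leaving $s_j\G^j$ unchanged. The
configuration $(s_j;u_j)$ becomes irregular. So $\F|_V\in\B_V$, which is
false.

Next, consider for $t>0$ the compact definable set
\[
W_t=\{(u,\xi):u\in V,\ |\xi|=1,\ |F_0(u)|+|\xi DF_0(u)|\le t\}.
\]
The folds in $V$ at radius $\rho$ lie in $W_{C\rho}$ for a constant $C$, so we
may assume that no $W_t$ is empty. Select a definable curve
$(u(t),\xi(t))\in W_t$ maximising $|\xi F_0(u)|$. By its Puiseux expansion,
its length over $(0,t]$ is $O(t^\gamma)$ for some $\gamma\in(0,1]$ independent
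of $F$. Along this curve $\xi F_0(u)\to0$ and
\[
\Bigl|\frac d{dt}\,\xi F_0(u)\Bigr|\le t\,(|\xi'|+|u'|).
\]
Integration gives $|\xi F_0(u)|=O(t^{1+\gamma})$ on $W_t$. At a zero of
$F_\eps$ we have $\rho\,\partial_\rho F=-F_0+O(\rho^2)$. Hence
$\xi\,\partial_\rho F=O(\rho^\gamma)$ at the folds, and (\ref{e:slope}) gives
the required bound.
\end{proof}

\section{Explicit analysis in the case $q=2$}\label{s:two}
We now identify the arcs when $F_0$ vanishes to a fixed order $m\ge2$ along
$S$. The dimensions $d,k$ remain arbitrary, and $F_0$ is smooth but need not
be tame. Identify $U$ with a disc bundle in the normal bundle $NS$, and $E$
with the pull-back of $E|_S$. Write
\[
F_0=Q(x,y)+Q^+(x,y)+O(|y|^{m+2}),\qquad
\F=b_0(x)+b_1(x)y+O(|y|^2),
\]
where $Q,Q^+$ are homogeneous in $y$ of degrees $m,m+1$. Our first hypothesis
is

\medskip\noindent(H0)\quad $Q(x,y)\ne0$ whenever $y\ne0$.

\medskip\noindent
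The problem $F_0=(0,y^m)$ of \cite[Section 4]{CS} satisfies it.

\subsection{Geometry of the rescaled zero set}
Put $\rho=t^m$ and $y=tz$. The section
\[
G(t,\theta,x,z)=t^{-m}F_{t^ms}(x,tz)=G_0+tG_1+O(t^2)
\]
is smooth across $t=0$, with
\[
G_0=Q(x,z)+sb_0(x),\qquad G_1=Q^+(x,z)+sb_1(x)z .
\]
By (H0), the zeros of $F_\eps$ near $S$ have $|z|$ bounded, and
$\Lambda=G_0^{-1}(0)\subset\bs^1\times NS$ is compact. We assume

\medskip\noindent(H1)\quad $G_0$ is transverse to the zero section.

\medskip\noindent
Then $\Lambda$ is a closed $1$-manifold. For small $t$, degenerate zeros occur
only near critical points of $\theta|_\Lambda$. At such a point there is a
unique covector $\xi$ with
\[
\xi D_{(x,z)}G_0=0,\qquad \xi\,\partial_\theta G_0=1 .
\]
A critical point with $z\ne0$ is called a \emph{fold point}. A point of
$\Lambda$ with $z=0$ is called, following \cite{CS}, an \emph{end point}. At
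an end point $D_zG_0=0$. So (H1) forces $k=1$ and makes $D_{(\theta,x)}G_0$
invertible, and the point is critical. The remaining hypotheses are:

\medskip\noindent(H2)\quad Each fold point is a nondegenerate critical point
of $\theta|_\Lambda$, and $\xi G_1\ne0$ there.

\medskip\noindent(H3)\quad At each end point, $\alpha=\xi Q(x,1)$ and
$\beta=\xi\,sb_1(x)$ are nonzero.

\medskip\noindent(H4)\quad Distinct critical points have distinct values of
$\theta$, except for the pairs $(\theta,x,\pm z)$ when $m$ is even.

\subsection{Local bifurcation geometry}
(\emph{i})\quad Fold points.

\medskip
A nondegenerate critical point with value $\theta_0$ continues to a unique
smooth curve $(\theta(t),x(t),z(t))$ of such points. Differentiating $G=0$ at
$t=0$ and applying $\xi$ gives $\theta'(0)=-\xi G_1$. We obtain one arc of
folds,
\begin{equation}\label{e:foldarc}
\theta=\theta_0-(\xi G_1)\rho^{1/m}+O(\rho^{2/m}).
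\end{equation}
The zero set of $G$ is invariant under
$(t,\theta,x,z)\mapsto(-t,\theta+m\pi,x,-z)$. So fold points come in pairs,
whose arcs are the two halves of the curve $t\mapsto t^ms(\theta(t))$.

\bigskip
(\emph{ii})\quad End points.

\medskip
Here $k=1$ and locally $F_0=y^mh(x,y)$. Thus
\[
G=z^mh(x,y)+\rho^{-1}(F_{\rho s}-F_0)(x,y)
\]
is a smooth function of $(\theta,x)$ and of the three quantities $z^m$, $y=tz$
and $\rho=t^m$. Solving $G=0$ for $(\theta,x)$ gives
\[
\theta=\Theta(t,z)=\theta_0+\psi(z^m,tz,t^m).
\]
Here $\psi$ is smooth, $\psi(0)=0$, and its first two partial derivatives
satisfy $\psi_1(0)=-\alpha$ and $\psi_2(0)=-\beta$. A zero is degenerate
exactly when
\begin{equation}\label{e:endcrit}
\partial_z\Theta=mz^{m-1}\psi_1+t\psi_2=0 .
\end{equation}
By (H3) and the implicit function theorem, this is the smooth curve
\[
t=-\frac{m\alpha}{\beta}\,z^{m-1}(1+O(z)).
\]
On it $\partial_z^2\Theta=-m(m-1)\alpha z^{m-2}(1+O(z))$, so its points with
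$t>0$ are folds. It has one branch with $t>0$ if $m$ is even. If $m$ is odd it
has two such branches when $\alpha\beta<0$, and none when $\alpha\beta>0$.
Substitution gives
\[
\theta-\theta_0=(m-1)\alpha z^m+O(|z|^{m+1})+O(|z|^{m(m-1)}).
\]
Hence $\theta-\theta_0=O(\rho)$ for $m=2$, while for $m\ge3$
\begin{equation}\label{e:endarc}
|\theta-\theta_0|\sim(m-1)\,|\alpha|\,
\Bigl|\frac{\beta}{m\alpha}\Bigr|^{m/(m-1)}\rho^{1/(m-1)} .
\end{equation}
End points come in antipodal pairs $(\theta_0,x)$, $(\theta_0+\pi,x)$. Passing
from one to the other reverses $s$ and $\xi$, so it reverses $\alpha$ and
preserves $\beta$.

\subsection{Genericity and the global picture}
\begin{prop}\label{p:gen}
Among pairs $(F_0,\F)$ with $F_0$ vanishing to order $m$ along $S$, those
satisfying {\rm(H0)--(H4)} form an open dense set. If $k=1$, then for each
fixed $F_0$ satisfying {\rm(H0)} they hold for an open dense set of $\F$.
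\end{prop}
\begin{proof}
The unit sphere bundle of $NS$ has dimension $n-1$, so transversality gives
(H0) for generic $Q$. For generic $b_0$ the section
$(\theta,x)\mapsto sb_0(x)$ is transverse to zero, which is (H1) on $\{z=0\}$.
There are then finitely many end points, and a small change of $Q$ makes
$\alpha\ne0$ at each. These conditions are open. By (\ref{e:endcrit}) with
$t=0$, they keep the fold points outside a neighbourhood of $\{z=0\}$,
uniformly for nearby data.

On $\{z\ne0\}$ put $u=(x,z)$ and consider the $2n$ equations
\[
G_0=0,\qquad \xi D_uG_0=0
\]
in the $2n$ unknowns $(\theta,u,[\xi])$. Varying $Q$ and $b_0$ changes the
$1$-jet of $G_0(\theta,\cdot)$ at $u$ arbitrarily: $Q$ supplies the derivative
in $z$, and $b_0$ the value and the derivative in $x$. By parametric
transversality, for generic $(Q,b_0)$ the linearised system is invertible at
every solution. Its surjectivity gives (H1). Its injectivity gives
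$\xi D_u^2G_0(v,v)\ne0$ for $v$ spanning $\ker D_uG_0$, which is nondegeneracy
of the critical point. The fold points are now finite in number and vary
smoothly with the data.

Under a variation $\dot G_0$, a critical value changes at the rate
$-\xi\dot G_0$. Suppose that two distinct critical points have the same
$\theta$. If they have different $x$, a variation of $b_0$ separates their
values. If they have the same $x$, then $Q(x,z_1)=Q(x,z_2)$, so neither $z_i$
is zero. If the $z_i$ are proportional, we are in the exceptional case of
(H4). If not, a variation of $Q$ with $\dot Q(x,z_1)=0$ and
$\xi_2\dot Q(x,z_2)\ne0$ separates the values. This achieves (H4).

Finally, a small change of $b_1$ makes the finitely many numbers $\xi G_1$ and
$\beta$ nonzero, without altering $G_0$. All these conditions persist under
small changes of the data.

If $k=1$, any $\tilde Q$ close to $Q$ equals $\Gamma Q$ for an automorphism
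$\Gamma$ of $E|_S$ close to the identity. The conditions on $G_0$ hold for
$(\tilde Q,b_0)$ exactly when they hold for $(Q,\Gamma^{-1}b_0)$. So it
suffices to vary $\F$.
\end{proof}

By (H4), arcs from different critical points have different tangent rays,
except for paired fold arcs with $m$ even. Those lie on opposite sides of
their common ray, by (H2). The local analysis therefore proves the following.

\begin{theo}\label{t:explicit}
Let $q=2$, and let $d\ge0$, $k\ge1$, $m\ge2$ be arbitrary. Under the generic
hypotheses {\rm(H0)--(H4)}, the bifurcation set near the origin is the
disjoint union of the finitely many $C^1$ arcs listed below. A single fold
bifurcation occurs across each.

\medskip
\emph{Fold arcs.}\quad There is one for each fold point, given by
{\rm(\ref{e:foldarc})}, with contact of order $(m+1)/m$ with its tangent ray.
They pair up into cusps if $m$ is even, and into $C^1$ curves through the
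origin if $m$ is odd. If $k\ge2$ there are no other arcs.

\medskip
\emph{End arcs ($k=1$, $m$ even).}\quad There is one for each end point. They
come in pairs with opposite tangent rays.

\medskip
\emph{Hysteresis arcs ($k=1$, $m$ odd).}\quad In each antipodal pair of end
points, the one with $\alpha\beta<0$ carries two arcs, on opposite sides of a
common tangent ray. The other carries none.

\medskip
End and hysteresis arcs satisfy {\rm(\ref{e:endarc})} if $m\ge3$, and so have
contact of order $m/(m-1)$ with their tangent rays. If $m=2$ the order is at
least $2$. Along a ray whose direction is a regular value of
$\theta|_\Lambda$, the number of zeros for small $\rho$ is the number of
solutions $(x,z)$ of $Q(x,z)+sb_0(x)=0$.
\end{theo}

\rem The intersection arcs of \cite{CS} do not appear in this list because no
zero is degenerate along them.

\section{Examples}\label{s:ex}
\subsection{The order $q-1$ is optimal}
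\begin{prop}
For every $q\ge2$, Theorem~\ref{t:main} becomes false if $q-1$ is replaced by
$q-2$ in {\rm(iii)}, whatever open dense set is used for $\cO$.
\end{prop}
\begin{proof}
Take $S=\{0\}\subset\br$ and $F_0=y^m$ with $m>q$. Let $\F$ be any first-order
term with $\F(0)\ne0$, and let $\F'$ be its Taylor polynomial of degree $q-2$.
The $(q-1)$th derivative of $y^m+\eps\F'(y)$ vanishes only at $0$. So by
Rolle's theorem, each fibre of a link of this deformation has at most $q$
points.

The $q$ polynomials $\F_i'$ are linearly dependent, so $s_0\F'=0$ for some
unit vector $s_0$. Since $\F'(0)\ne0$, the set $Z_\rho$ is smooth near
$(s_0,0)$. There $\mu_\rho$ has local algebra $\br[y]/(y^m)$, so in suitable
coordinates it is $(v,y)\mapsto(v,g(v,y))$ with $g(0,y)$ of order $m$. An
arbitrarily small perturbation of $\mu_\rho$ then has a fibre with at least
$m$ points. As $m>q$, no link is topologically stable.
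\end{proof}

\rem For $2\le q\le9$ the order is also optimal in the setting $d=k=1$ of
\cite{CS}. Let $S$ be a circle and $F_0=(0,y^m)$ with $m>q$. Let $\eps\F$ be
close to
\[
(\eps_q\sin x,\ \eps_1+\eps_2y+\dots+\eps_{q-1}y^{q-2}).
\]
For $s$ near $(0,\dots,0,1)$, the first component of $s\F$ vanishes on a curve
$x=X(s,y)$ near $x=0$. Let $\phi(s,y)$ be the second component on this curve.
The implicit function theorem gives $s_0$ with $\phi(s_0,y)=O(y^{q-1})$.
Subtracting $\langle\eps,s_0\rangle(0,\phi(s_0,y))$ from $\eps\F$ preserves
the $(q-2)$-jet along $S$. It also gives every link a germ with local algebra
$\br[y]/(y^m)$, and such a germ is not $C^\infty$-stable in dimension $q-1$.

\subsection{Tameness cannot be omitted}
Let $S$ be a circle, and let $a(x)$ be a smooth function which changes sign
infinitely often in every neighbourhood of $x=0$. Put
\[
F_0(x,y)=(a(x)y^2,\ y^3).
\]
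This degeneracy has constant corank $1$, and it has finite order since
$|F_0|\ge|y|^3$.

\begin{prop}
For this $F_0$, every $q\ge1$ and an open dense set of $\F$, the number of
zeros of $F_\eps$ is unbounded as $\eps\to0$. So Theorem~\ref{t:main}{\rm(i)}
holds on no nonempty open set of first-order terms.
\end{prop}
\begin{proof}
For an open dense set of $\F$ there is $s$ such that the second component of
$s\F(0,0)$ is nonzero. Put $\eps=t^3s$, $y=tz$ and $F_\eps-F_0=t^3(g_1,g_2)$.
The equations become
\[
a(x)z^2+tg_1=0,\qquad z^3+g_2=0 .
\]
The second has a smooth nonvanishing solution $z=z(t,x)$ near $(0,0)$. After
substitution, the left side of the first tends to $a(x)z(0,x)^2$ as $t\to0$.
So its number of sign changes tends to infinity.
\end{proof}

\subsection{The order of contact at an end point}
Theorem 4.6 in the arXiv version of \cite{CS} assigns contact of order
$(m+1)/m$ to all arcs. For end and hysteresis arcs this should be $m/(m-1)$,
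as in Theorem~\ref{t:explicit}. To see this directly, take near $x=0$
\[
F_\eps(x,y)=\bigl(\eps_2-\eps_1(x+y),\ y^m+\eps_1x\bigr).
\]
There is an end point at $\theta=x=0$, with $\alpha=1$ and $\beta=-1$.
Eliminating $x$ gives $y^m-\eps_1y+\eps_2=0$. The bifurcation curve is
therefore $(\eps_1,\eps_2)=(my^{m-1},(m-1)y^m)$, in agreement with
(\ref{e:endarc}).

\section{Appendix: proof of Lemma~\ref{l:loewy}}
The set $L_e$ is defined by rank conditions, so it is the real part of the
complex constructible set with the same definition. It is enough to bound the
complex codimension $c$ of the latter. We work with holomorphic germs, and
write $\m^{\oplus n}$ for the module of germs $\bc^n,0\to\bc^n,0$.

Choose a connected complex submanifold $L\subset L_e$ of codimension $c$ on
which the corank has a constant value $i\ge2$. Let $Y$ be the connected
manifold of polynomial maps $f$ of degree $e+1$ with $j^ef\in L$ whose
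homogeneous part of degree $e+1$ vanishes only at $0$. The map
$(f,u)\mapsto(f,f(u))$ of $Y\times\bc^n$ is proper with finite fibres. We
shall find $f\in Y$ with $\m^{c-1}\subset(f)$. Since $\m^e\not\subset(f)$,
this gives $c-1>e$, as required.

\medskip
\emph{Step 1: motion of the roots.} Choose a regular value $v\ne0$ of some
member of $Y$. The pairs $(f,t)$ for which $tv$ is a critical value of $f$
form a proper analytic subset of $Y\times\bc$. Near a generic point of
$Y\times0$, this subset is contained in $Y\times0$. So the roots of $f(u)=tv$
form a finite unbranched covering of a polydisc in $Y$ times a punctured disc.

After a substitution $t=\tau^\nu$, the roots are bounded single-valued
holomorphic functions $u_j(f,\tau)$, and they extend across $\tau=0$. None
vanishes identically. Write $u_j=\tau^{a_j}w_j$ with $w_j(\cdot,0)\not\equiv0$,
and fix $f$ with $w_j(f,0)\ne0$ for all $j$. For $g\in T_fY$ we then have
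$\partial_gu_j=O(|u_j|)$ as $\tau\to0$. Differentiating $f(u_j)=tv$ in the
direction $g$ yields
\begin{equation}\label{e:motion}
Df(u_j)^{-1}g(u_j)=O(|u_j|).
\end{equation}

\emph{Step 2: a lower bound for the Jacobian.} Fix a root $u_j$ tending to
$0$. Consider the surjection
\[
\chi:\m^{\oplus n}\to\operatorname{Hom}(\ker Df(0),\coker Df(0))
\]
induced by $g\mapsto Dg(0)$. Let $\M$ be the set of $g\in\ker\chi$ satisfying
(\ref{e:motion}). It is a submodule of $\m^{\oplus n}$. It contains $T_fY$, by
Step 1 and because the corank is constant on $Y$. In particular it contains
all homogeneous maps of degree $e+1$, and hence all germs of order at least
$e+1$. Therefore $\dim\m^{\oplus n}/\M\le c$.

Let $\zeta$ be a coordinate function of least order in $\tau$ along $u_j$, so
that $|\zeta(u_j)|$ is comparable to $|u_j|$. Put
$\R=\zeta\,\bc\{\zeta\}^n\subset\m^{\oplus n}$. The target of $\chi$ has
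dimension $i^2$, while $\chi(\R+\M)=\chi(\R)$ has dimension at most $i$. Hence
\[
\dim\R/(\R\cap\M)\le c-(i^2-i)\le c-2 .
\]
Since $\bc\{\zeta\}$ is a discrete valuation ring,
$\R\cap\M=\zeta\,T(\zeta)\,\bc\{\zeta\}^n$ for a square matrix $T$ whose
determinant has order at most $c-2$. Applying (\ref{e:motion}) to the columns
of $\zeta T$ shows that $Df(u_j)^{-1}T(\zeta(u_j))$ is bounded. Taking
determinants, for some $\delta>0$ and all small $\tau$,
\begin{equation}\label{e:jac}
|\det Df(u_j)|\ge\delta\,|u_j|^{c-2}.
\end{equation}

\emph{Step 3: duality.} We use two properties of the Grothendieck residue
$\operatorname{Res}_f$ at the isolated zero $0$ of $f$ \cite[Chapter 5]{GH}.
The first is continuity:
\[
\operatorname{Res}_f(h)=\lim_{\tau\to0}\sum_j\frac{h(u_j)}{\det Df(u_j)},
\]
where the sum is over the roots tending to $0$. The second is local duality:
if $\operatorname{Res}_f(hh')=0$ for every germ $h'$, then $h\in(f)$. By
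(\ref{e:jac}) the residue vanishes on the ideal $\m^{c-1}$. Hence
$\m^{c-1}\subset(f)$. \qed

\end{document}
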